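\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\bA}{\mathbf A}
\newcommand{\OT}{\mathsf{OT}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\KL}{\mathsf D_{\mathsf{KL}}}
\newcommand{\hmu}{\hat\mu_n}
\newcommand{\hnu}{\hat\nu_n}
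\newcommand{\Dapp}{\Delta_{\mathrm{app}}}
\newcommand{\Dest}{\Delta_{\mathrm{est}}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Sharp rates for neural entropic OT and GW]{Sharp Rates for Neural Estimation of Entropic Optimal Transport and Gromov--Wasserstein Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Goldfeld estimate the entropic optimal transport (EOT) cost from $n$ samples with a shallow ReLU network of width $k$. They prove an error bound of order $\mathrm{poly}(1/\eps)(k^{-1/2}+n^{-1/2})$, where $\eps$ is the regularization parameter. We show that for fixed $\eps$ the same estimator has error $O(k^{-4}+n^{-1/2})$, and that both exponents are sharp. We also determine how the statistical error depends on $\eps$. For smooth costs and compactly supported marginals in dimension $d\ge5$, it is $O(\tau^{1-d/4}n^{-1/2})$, where $\tau=\min\{1,\,n^{-2/d}+\eps\log(1+n\eps^{d/2})\}$. In particular it is $O(\eps^{1-d/4}n^{-1/2})$. This is new also for the plug-in estimator, whose previous prefactor was $\eps^{-\lfloor d/2\rfloor}$. For the quadratic cost, our bound equals the worst-case plug-in risk up to constants, for all $n$ and all $\eps\le1$, and no estimator improves on it by more than a logarithmic factor. We prove corresponding upper and minimax lower bounds for the entropic Gromov--Wasserstein cost.
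\end{abstract}

\maketitle

\section{Introduction}

Optimal transport (OT) compares two distributions through their cheapest coupling. Gromov--Wasserstein (GW) alignment compares them through the coupling that least distorts pairwise distances. Both are commonly regularized by a Kullback--Leibler penalty \cite{Cuturi}. For a cost function $c$, this gives the entropic OT (EOT) cost
\[
\OT^\eps_c(\mu,\nu)\coloneqq\inf_{\gamma\in\Pi(\mu,\nu)}\int c\,d\gamma+\eps\KL(\gamma\|\mu\otimes\nu),
\]
where $\Pi(\mu,\nu)$ is the set of couplings. The entropic GW (EGW) cost is defined similarly. Both costs can be estimated at rate $n^{-1/2}$ in any dimension, but the prefactor grows as $\eps$ decreases.

Wang and Goldfeld \cite{WG} proposed to estimate these costs by maximizing the empirical semi-dual objective over shallow ReLU networks with $k$ neurons. For marginals on $[-1,1]^{d}$ and $[-1,1]^{d_y}$, with $d\le d_y$ and $\eps\le1$, their main theorem bounds the mean absolute error of this neural estimator (NE) by a constant times
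\begin{equation}\label{eq:WG}
\eps^{-\lfloor d/2\rfloor-2}\,k^{-1/2}+\min\Big\{\eps^{-\lceil d+d_y/2\rceil-4},\ \eps^{-\lfloor d/2\rfloor-2}\sqrt k\Big\}\,n^{-1/2}.
\end{equation}
To reach the parametric rate, this bound requires as many neurons as samples. Its statistical prefactor is also much larger than those known for the plug-in estimator, which were themselves not known to be sharp for smooth costs. This paper determines the required width and the correct prefactor.

\subsection{Contributions}

For the same estimator and under the same assumptions, Theorem~\ref{thm:EOT} replaces \eqref{eq:WG} by
\begin{equation}\label{eq:intro}
\min\big\{1,\ \eps^{-d-2}k^{-1},\ \eps^{-5d-2}k^{-4}\big\}+\tau^{1-d/4}\,n^{-1/2},
\qquad \tau=1\wedge\big(n^{-2/d}+\eps\log(1+n\eps^{d/2})\big),
\end{equation}
when $d\ge5$. The factor $\tau^{1-d/4}$ becomes $\log(e/\tau)$ for $d=4$ and $1$ for $d\le3$. Up to constants, each term of \eqref{eq:intro} is at most the corresponding term of \eqref{eq:WG}. The second term also bounds the error of the plug-in estimator. For example, when $d=d_y=8$ and $k$ is large, the prefactor of $n^{-1/2}$ is $\eps^{-16}$ in \eqref{eq:WG}, $\eps^{-4}$ in earlier plug-in bounds, and at most $\eps^{-1}$ here.

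Theorem~\ref{thm:lower} gives three lower bounds for the quadratic cost.
\begin{itemize}
\item No estimator improves on the second term of \eqref{eq:intro} by more than a factor $\log(e/\tau)$.
\item For $d\ne4$, that term is the exact order of the worst-case risk of the plug-in estimator and of every sufficiently wide NE. This includes the logarithm in the definition of $\tau$.
\item For fixed $\eps$, the worst-case risk of the NE has exact order $k^{-4}+n^{-1/2}$. Thus width $k\gtrsim n^{1/8}$ is necessary and sufficient for the parametric rate, in every dimension.
\end{itemize}
Theorems~\ref{thm:EGW} and~\ref{thm:EGWlower} give upper and minimax lower bounds for EGW. We do not claim that the powers of $\eps$ in the first term of \eqref{eq:intro} are sharp. As in \cite{WG}, the optimization over the network is assumed to be exact.

The main new tool is a geometric property of entropic plans (Lemma~\ref{lem:rect}). For $r\ge\sqrt\eps$, we split the product space into $O(r^{-2d})$ rectangles on which the cost is additive up to $O(r^2)$. We show that every EOT plan effectively occupies only $O(r^{-d})$ of them, whatever its marginals. Fluctuations of the rectangle masses then produce the leading error, while fluctuations inside the rectangles are absorbed by the curvature of the dual objective.

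\subsection{Related Literature}

Parametric rates for the plug-in EOT cost were first proved in \cite{Genevay}, and with polynomial dependence on $1/\eps$ in \cite{Mena}. For compactly supported marginals, Chizat et al.\ \cite{Chizat} obtained $\eps^{-\lfloor d/2\rfloor}n^{-1/2}$ for the quadratic cost. Groppe and Hundrieser \cite{GH} and Stromme \cite{Stromme} obtained $\eps^{-d/2}n^{-1/2}$, with $d$ the smaller dimension, for smooth and Lipschitz costs respectively. The recent work of Gonz\'alez-Sanz, Nutz and Stromme \cite{GNS} extends the latter bound to general regularizers. It also bounds the EOT bias by $\eps^{-4d-2}n^{-1}$ when the marginals have densities bounded above and below on convex supports.

The two extreme regimes of our plug-in upper bound were known. The $\eps$-free rates $n^{-1/2}$, $n^{-1/2}\log n$ and $n^{-2/d}$, for $d\le3$, $d=4$ and $d\ge5$, appear in \cite{GH}. Rigollet and Stromme \cite{RS} proved an $O(1/n)$ bias bound with a constant exponential in $1/\eps$. Our bound is new for $d\ge4$ in the range between these regimes.

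Minimax lower bounds are known for unregularized OT and GW \cite{NWR,MNW,KW}. As observed in \cite{GH,Stromme}, such bounds transfer to the entropic problem when the regularization bias is smaller than the unregularized rate. Ours hold for all $n$ and all $\eps\le1$. Parametric rates for plug-in EGW were established in \cite{ZGMS,GH}, and for other regularizers in \cite{LC}. Learning guarantees for neural EOT solvers other than that of \cite{WG} appear in \cite{Mokrov,Dyachenko}.

Our proofs use several existing ideas. Chaining over semiconcave potentials comes from \cite{Chizat,MNW,GH}, and expansion of the dual around the population potentials from \cite{RS,Stromme}. The Efron--Stein variance bound is that of \cite{dBL,GNS}. Lemma~\ref{lem:rect} combines cyclical invariance of entropic plans \cite{BGN} with a discrete form of Minty's parametrization \cite{Minty}, which was used for transport problems in \cite{MPW,CPT}. Our networks are built by Maurey--Barron sampling \cite{Barron} and by spline interpolation of Fourier modes, in the spirit of \cite{SX}. The width lower bound counts linear pieces, as in \cite{Yarotsky}. The minimax bound reduces transport to total variation, as in \cite{NWR}, and then matches moments, as in \cite{LNS,JHW}.

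\section{Background and Preliminaries}

\subsection{Notation}

Throughout, $\cX=[-1,1]^d$ and $\cY=[-1,1]^{d_y}$ with $d\le d_y$, and $\eps\in(0,1]$. The Borel probability measures on $\cX$ are denoted by $\cP(\cX)$. We write $\mu f=\int f\,d\mu$, $(f\oplus g)(x,y)=f(x)+g(y)$, and $\osc f=\sup f-\inf f$. The Euclidean norm is $\|\cdot\|$, and $\TV(\mu,\nu)=\sup_B|\mu(B)-\nu(B)|$. For a function class $\cH$, let $N(t,\cH)$ be the smallest number of closed sup-norm balls of radius $t$, with bounded measurable centers, that cover $\cH$.

The cost $c$ is smooth, and we set
\[
\Lambda\coloneqq1\vee\max_{|\alpha|\le3d+2}\ \sup_{x\in[-2,2]^d,\,y\in\cY}|D_x^\alpha c(x,y)|,\qquad L\coloneqq d\Lambda.
\]
Thus $L$ bounds the operator norm of $\nabla_x^2c$. Unless stated otherwise, the constants $C,C_0,C_1$ and those hidden in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d$ and $\Lambda$. The value of $C$ may change from line to line. We will use the elementary inequality
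\begin{equation}\label{eq:Phi}
\Phi(t)\coloneqq e^t-1-t\ \ge\ \tfrac13\min\{t^2,|t|\},\qquad t\in\RR.
\end{equation}
It follows from Taylor's formula for $t\ge-1$, and from convexity for $t\le-1$.

\subsection{Entropic Optimal Transport}

We use the following standard duality facts \cite{Nutz,GH}. For every $(\mu,\nu)\in\cP(\cX)\times\cP(\cY)$ there are continuous \emph{potentials} $(\varphi,\psi)$ such that $p=e^{(\varphi\oplus\psi-c)/\eps}$ satisfies
\begin{equation}\label{eq:schr}
\int p(x,y)\,d\nu(y)=1\quad\text{for all }x\in\cX,\qquad\int p(x,y)\,d\mu(x)=1\quad\text{for all }y\in\cY.
\end{equation}
The optimal plan is $\gamma=p\,(\mu\otimes\nu)$, and $\OT_c^\eps(\mu,\nu)=\mu\varphi+\nu\psi$. Moreover, $\OT^\eps_c(\mu,\nu)$ is the maximum over bounded measurable $f$ of the semi-dual objective
\[
\Gamma_{\mu,\nu}(f)\coloneqq\mu f-\eps\int\log\Big(\int e^{(f(x)-c(x,y))/\eps}\,d\mu(x)\Big)d\nu(y),
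\]
and the maximum is attained at $\varphi$. Evaluating $\Gamma_{\mu,\nu'}$ at $\varphi$, and arguing symmetrically, gives
\begin{equation}\label{eq:subgrad}
\OT^\eps_c(\mu,\nu')\ge\OT^\eps_c(\mu,\nu)+(\nu'-\nu)\psi,\qquad
\OT^\eps_c(\mu',\nu)\ge\OT^\eps_c(\mu,\nu)+(\mu'-\mu)\varphi
\end{equation}
for all $\mu'$ and $\nu'$. By \eqref{eq:schr}, up to additive constants, $\varphi$ and $\psi$ belong respectively to
\[
\cU\coloneqq\Big\{-\eps\log\int e^{-c(\cdot,y)/\eps}d\rho(y):\rho\in\cP(\cY)\Big\},\qquad
\cV\coloneqq\Big\{-\eps\log\int e^{-c(x,\cdot)/\eps}d\rho(x):\rho\in\cP(\cX)\Big\}.
\]
Functions in these classes are bounded by $\Lambda$, so potentials have oscillation at most $2\Lambda$.

\subsection{Entropic Gromov--Wasserstein Distance}

The quadratic EGW cost is
\[
\GW^\eps(\mu,\nu)\coloneqq\inf_{\pi\in\Pi(\mu,\nu)}\iint\big(\|x-x'\|^2-\|y-y'\|^2\big)^2d\pi(x,y)\,d\pi(x',y')+\eps\KL(\pi\|\mu\otimes\nu).
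\]
Let $\cD$ be the set of $d\times d_y$ matrices with entries bounded by $\sqrt{dd_y}/2$ in absolute value. For $\bA\in\cD$, write $\OT^\eps_\bA$ for EOT with the cost $c_\bA(x,y)=-4\|x\|^2\|y\|^2-32x^\intercal\bA y$. By \cite[Theorem~1]{ZGMS}, all centered $(\mu,\nu)\in\cP(\cX)\times\cP(\cY)$ satisfy
\begin{equation}\label{eq:GWdual}
\GW^\eps(\mu,\nu)=\mathsf C_{\mu,\nu}+\min_{\bA\in\cD}\big\{32\|\bA\|_{\mathrm F}^2+\OT^\eps_\bA(\mu,\nu)\big\}.
\end{equation}
Here $\mathsf C_{\mu,\nu}=\EE\|X-X'\|^4+\EE\|Y-Y'\|^4-4\,\EE\|X\|^2\,\EE\|Y\|^2$, with $X,X'\sim\mu$ and $Y,Y'\sim\nu$ independent.

\section{Neural Estimation of the EOT Cost}

\subsection{EOT Neural Estimator}

Let $X_1,\dots,X_n\sim\mu$ and $Y_1,\dots,Y_n\sim\nu$ be independent, with empirical measures $\hmu$ and $\hnu$. Following \cite{WG}, let $\cF_{k,d}(a)$ consist of the functions
\[
f(x)=\sum_{i=1}^k\beta_i(w_i\cdot x+b_i)_++w_0\cdot x+b_0
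\]
with $\|w_i\|_1\vee|b_i|\le1$ and $|\beta_i|\le2a/k$ for $1\le i\le k$, and with $\|w_0\|_1\vee|b_0|\le a$. We also allow $a=\infty$. The NE is
\[
\widehat\OT{}^\eps_{c,k,a}\coloneqq\sup_{f\in\cF_{k,d}(a)}\Gamma_{\hmu,\hnu}(f).
\]

\subsection{Performance Guarantees}

For $t\in(0,1]$, define
\[
\omega(t)\coloneqq\begin{cases}1,&d\le3,\\ \log(e/t),&d=4,\\ t^{1-d/4},&d\ge5.\end{cases}
\]
With $\tau$ as in \eqref{eq:intro}, set
\[
\Dapp\coloneqq\min\big\{1,\ \eps^{-d-2}k^{-1},\ \eps^{-5d-2}k^{-4}\big\},\qquad\Dest\coloneqq\omega(\tau)\,n^{-1/2}.
\]
Considering the cases $n\eps^{d/2}\ge1$ and $n\eps^{d/2}<1$ separately shows that
\begin{equation}\label{eq:tau}
\tau\ge n^{-2/d}\vee(\eps\log2).
\end{equation}
Suprema over $(\mu,\nu)$ range over $\cP(\cX)\times\cP(\cY)$.

\begin{theorem}[EOT cost; upper bound]\label{thm:EOT}
There is a constant $C$, depending only on $d$ and $\Lambda$, such that for all $n,k\ge1$, $\eps\in(0,1]$ and $a\in[C\eps^{-(d+1)/2},\infty]$,
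\[
\sup_{\mu,\nu}\EE\big|\widehat\OT{}^\eps_{c,k,a}-\OT^\eps_c(\mu,\nu)\big|\lesssim\Dapp+\Dest.
\]
The plug-in estimator $\OT_c^\eps(\hmu,\hnu)$ satisfies the same bound without the term $\Dapp$.
\end{theorem}

\begin{proof}
We compare the NE with the plug-in estimator:
\[
\big|\widehat\OT{}^\eps_{c,k,a}-\OT^\eps_c(\mu,\nu)\big|\le\big|\widehat\OT{}^\eps_{c,k,a}-\OT^\eps_c(\hmu,\hnu)\big|+\big|\OT^\eps_c(\hmu,\hnu)-\OT^\eps_c(\mu,\nu)\big|.
\]
The two terms are controlled by the following lemmas, proved in Sections~\ref{sec:app} and~\ref{sec:est}.

\begin{lemma}[Approximation error]\label{lem:app}
For $a$ as in Theorem~\ref{thm:EOT} and every $(\mu,\nu)$,
\[
0\le\OT^\eps_c(\mu,\nu)-\sup_{f\in\cF_{k,d}(a)}\Gamma_{\mu,\nu}(f)\lesssim\Dapp.
\]
\end{lemma}

\begin{lemma}[Estimation error]\label{lem:est}
For every $(\mu,\nu)$, we have $\EE|\OT^\eps_c(\hmu,\hnu)-\OT^\eps_c(\mu,\nu)|\lesssim\Dest$.
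\end{lemma}

Apply Lemma~\ref{lem:app} to the pair $(\hmu,\hnu)$ for the first term, and Lemma~\ref{lem:est} for the second.
\end{proof}

\begin{remark}[Comparison with \eqref{eq:WG}]
Since $1\wedge t\le\sqrt t$, we have $\Dapp\le\eps^{-d/2-1}k^{-1/2}$. By \eqref{eq:tau}, for $d\ge5$,
\[
\Dest\lesssim\min\big\{\eps^{1-d/4}n^{-1/2},\ n^{-2/d}\big\}.
\]
The choice of $a$ in \cite{WG}, a large multiple of $\eps^{-\lfloor d/2\rfloor-2}$, is admissible in Theorem~\ref{thm:EOT}.
\end{remark}

\begin{remark}[Larger network classes]
Enlarging the network class can only move the NE toward the plug-in value. Hence $a$ needs no calibration from above. The theorem also holds for every deep architecture that can represent $\cF_{k,d}(a)$, which gives, for such architectures, the parametric rate conjectured in \cite{WG}.
\end{remark}

\begin{theorem}[EOT cost; lower bounds]\label{thm:lower}
Let $c(x,y)=\sum_{i=1}^d(x_i-y_i)^2$. The following hold for all $n\ge1$ and $\eps\in(0,1]$, with constants depending only on $d$.
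\begin{enumerate}
\item[(i)] Every estimator $\widehat T$ based on the two samples satisfies
\[
\sup_{\mu,\nu}\EE\big|\widehat T-\OT^\eps_c(\mu,\nu)\big|\gtrsim n^{-1/2}\vee\frac{\Dest}{\log(e/\tau)}.
\]
\item[(ii)] If $d\ne4$, then $\sup_{\mu,\nu}\EE|\OT^\eps_c(\hmu,\hnu)-\OT^\eps_c(\mu,\nu)|\gtrsim\Dest$.
\item[(iii)] For every $k\ge1$ and $a\in[0,\infty]$,
\[
\sup_{\mu,\nu}\EE\big|\widehat\OT{}^\eps_{c,k,a}-\OT^\eps_c(\mu,\nu)\big|\gtrsim\min\{k^{-2},\eps^{-1}k^{-4}\}+n^{-1/2}.
\]
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:lower}. By Lemma~\ref{lem:app}, part (ii) also holds for the NE of Theorem~\ref{thm:EOT} whenever $\Dapp$ is at most a sufficiently small multiple of $\Dest$.

\section{Neural Estimation of the EGW Alignment Cost}

\subsection{EGW Neural Estimator}

As in \cite{WG}, the populations in this section are centered. The estimator is obtained by inserting the EOT NE into \eqref{eq:GWdual}:
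\[
\widehat\GW{}^\eps_{k,a}\coloneqq\mathsf C_{\hmu,\hnu}+\inf_{\bA\in\cD}\big\{32\|\bA\|_{\mathrm F}^2+\widehat\OT{}^\eps_{c_\bA,k,a}\big\}.
\]

\subsection{Performance Guarantees}

The constants in the next two theorems depend only on $d$ and $d_y$.

\begin{theorem}[EGW cost; upper bound]\label{thm:EGW}
Let $\bar\tau=\tau\wedge(n^{-2/d}+\sqrt\eps)$. There is a constant $C$ such that for all $n,k\ge1$, $\eps\in(0,1]$ and $a\in[C\eps^{-(d+1)/2},\infty]$,
\[
\sup_{\mu,\nu\ \mathrm{centered}}\EE\big|\widehat\GW{}^\eps_{k,a}-\GW^\eps(\mu,\nu)\big|\lesssim\Dapp+\omega(\bar\tau)\,n^{-1/2}.
\]
\end{theorem}

We have $\bar\tau=\tau$ whenever $\log(1+n)\le\eps^{-1/2}$. Also, $\bar\tau$ always satisfies \eqref{eq:tau}, so the last term is $O(\eps^{1-d/4}n^{-1/2})$ for $d\ge5$.

\begin{theorem}[EGW cost; lower bound]\label{thm:EGWlower}
For all $n\ge1$ and $\eps\in(0,1]$, every estimator $\widehat T$ satisfies
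\[
\sup_{\mu,\nu\ \mathrm{centered}}\EE\big|\widehat T-\GW^\eps(\mu,\nu)\big|\gtrsim n^{-1/2}\vee\frac{\Dest}{\log(e/\tau)}.
\]
\end{theorem}

These theorems are proved in Sections~\ref{sec:EGW} and~\ref{sec:lower}, respectively.

\section{Proofs}

We use two classical results.

\begin{proposition}[Entropy of convex functions \cite{Bronshtein}]\label{prop:bron}
Let $\cH$ be the class of convex, $B$-Lipschitz functions from $[-B,B]^d$ to $[-B,B]$. Then $\log N(t,\cH)\le C_{d,B}\,t^{-d/2}$ for all $t>0$.
\end{proposition}

By rescaling, the same bound holds on any fixed cube.

\begin{proposition}[Dudley's bound; see {\cite[Chapter~5]{Wainwright}}]\label{prop:dudley}
Let $\cH$ be a sup-norm separable class of measurable functions bounded by $B$. Let $P_n$ be the empirical measure of $n$ independent draws from $P$. Then for every $\delta\in[0,B]$, with a universal constant,
\[
\EE\sup_{h\in\cH}|(P_n-P)h|\lesssim\delta+n^{-1/2}\int_\delta^B\sqrt{1+\log N(t,\cH)}\,dt.
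\]
\end{proposition}

\subsection{Proof of Lemma~\ref{lem:app}}\label{sec:app}

The first inequality is duality. For the second we use the following expansion, proved in Appendix~\ref{app:ridge}.

\begin{lemma}[Ridge expansion of potentials]\label{lem:ridge}
Up to an additive constant, every $\varphi\in\cU$ equals a countable sum $\sum_\xi G_\xi(w_\xi\cdot x)$ on $\cX$. Here $\|w_\xi\|_1=1$, the $G_\xi$ are smooth, $|G_\xi|\vee|G_\xi'|\vee|G_\xi''|\le v_\xi$ on $[-1,1]$, and
\[
V\coloneqq\sum_\xi v_\xi\lesssim\eps^{-(d+1)/2},\qquad W\coloneqq\sum_\xi v_\xi^{1/3}\lesssim\eps^{-(5d+1)/6}.
\]
\end{lemma}

Let $\varphi\in\cU$ be a potential for $(\mu,\nu)$, and choose the constant in Theorem~\ref{thm:EOT} so that $a\ge2V$. We may assume $V>0$, since otherwise $f=0$ is optimal. Adding a constant to $f$ does not change $\Gamma_{\mu,\nu}(f)$, so networks need to belong to $\cF_{k,d}(a)$ only up to an additive constant.

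For $g=f-\varphi$, Jensen's inequality and \eqref{eq:schr} give
\begin{equation}\label{eq:gap}
\OT^\eps_c(\mu,\nu)-\Gamma_{\mu,\nu}(f)=\eps\int\log\Big(\int e^{g/\eps}p(\cdot,y)\,d\mu\Big)d\nu(y)-\mu g\le\eps\log\mu\big(e^{g/\eps}\big)-\mu g.
\end{equation}
For $f=0$, the right-hand side is at most $2\Lambda$. This gives the first entry in the minimum defining $\Dapp$.

\medskip\noindent\underline{Sampling.}
Taylor's formula gives
\[
G_\xi(t)=G_\xi(-1)+G_\xi'(-1)(t+1)+\int_{-1}^1(t-b)_+G_\xi''(b)\,db,\qquad|t|\le1.
\]
Summing over $\xi$ yields $\varphi(x)=b_0+w_0\cdot x+V'\,\EE[S(w\cdot x-b)_+]$. Here $\|w_0\|_1\le V$, $0\le V'\le2V$, and $(S,w,b)$ is a random triple with $|S|=\|w\|_1=1$ and $|b|\le1$.

Let $f$ be obtained by replacing the expectation with an average of $k$ independent copies. This network is admissible. For each $x$, the error $g(x)$ is a sum of $k$ independent centered variables, each confined to an interval of length $4V'/k$. Hoeffding's lemma gives $\EE e^{g(x)/\eps}\le\exp(2V'^2/(k\eps^2))$. By Jensen's inequality, the right-hand side of \eqref{eq:gap} has expectation at most
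\[
\frac{2V'^2}{k\eps}\lesssim\eps^{-d-2}k^{-1}.
\]
Some realization of $f$ therefore satisfies this bound.

\medskip\noindent\underline{Interpolation.}
Let $k_\xi=\lfloor kv_\xi^{1/3}/(2W)\rfloor$. Replace each $G_\xi$ by its piecewise linear interpolant on $k_\xi+1$ equal subintervals of $[-1,1]$, and let $f$ be the resulting function. Then
\[
\|g\|_\infty\le\sum_\xi\frac{v_\xi}{2(k_\xi+1)^2}\le\frac{2W^3}{k^2}.
\]
The $\xi$th interpolant has slopes bounded by $v_\xi$. It has $k_\xi$ interior knots, and its slope changes by at most $2v_\xi/(k_\xi+1)$ at each of them. Hence $f$ has at most $k/2$ neurons, with $\sum_i|\beta_i|\le2V$ and $\|w_0\|_1\le V$.

Split neuron $i$ into $\lceil k|\beta_i|/(2a)\rceil$ equal copies. All outer weights are then at most $2a/k$ in absolute value, and there are at most $k/2+kV/a\le k$ neurons. So $f$ is admissible. Hoeffding's lemma, now applied under $\mu$, bounds the right-hand side of \eqref{eq:gap} by
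\[
\frac{\|g\|_\infty^2}{2\eps}\le\frac{2W^6}{\eps k^4}\lesssim\eps^{-5d-2}k^{-4}.
\]
This completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:est}}\label{sec:est}

This subsection uses only two derivatives of $c$ in $x$. The first ingredient says that, above scale $\eps$, both classes of potentials are no larger in entropy than the convex functions in dimension $d$. It is proved in Appendix~\ref{app:entropy}.

\begin{lemma}[Entropy above scale $\eps$]\label{lem:entropy}
There is $C_0\ge1$ such that $\log N(t,\cU)\vee\log N(t,\cV)\lesssim t^{-d/2}$ for all $t\ge C_0\eps$.
\end{lemma}

The second ingredient concerns the plan. Put $\Xi(x,y,x',y')=c(x,y)+c(x',y')-c(x,y')-c(x',y)$. The density of every EOT plan satisfies
\begin{equation}\label{eq:cyc}
p(x,y)\,p(x',y')=e^{-\Xi(x,y,x',y')/\eps}\,p(x,y')\,p(x',y).
\end{equation}

\begin{lemma}[Effective number of rectangles]\label{lem:rect}
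Let $\sqrt\eps\le r\le1$. There is a finite partition $\cR$ of $\cX\times\cY$ into products of Borel sets with the following properties.
\begin{enumerate}
\item[(a)] If $(x,y)$ and $(x',y')$ lie in the same $R\in\cR$, then $|\Xi(x,y,x',y')|\le C_1r^2$.
\item[(b)] The EOT plan $\gamma$ of any pair of marginals satisfies
\[
\sum_{R\in\cR}\gamma(R)^\alpha\lesssim r^{-d(1-\alpha)},\qquad\alpha\in\{1/4,1/2\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in\ZZ^d$, let $Q_i=\cX\cap(ri+[0,r)^d)$. If $Q_i$ is nonempty, then $ri\in[-2,2]^d$, and for $j\in\ZZ^d$ we define
\[
B_{ij}=\{y\in\cY:\nabla_xc(ri,y)\in rj+[0,r)^d\},\qquad R_{ij}=Q_i\times B_{ij}.
\]
The nonempty sets $R_{ij}$ form the partition $\cR$. Their indices satisfy $\|i\|\vee\|j\|\lesssim1/r$. On $R_{ij}$ we have $x=ri+O(r)$ and $\nabla_xc(x,y)=rj+O(r)$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\big|\Xi(x,y,x',y')-\big(\nabla_xc(x,y)-\nabla_xc(x',y')\big)\cdot(x-x')\big|\le L\|x-x'\|^2,
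\end{equation}
and (a) follows.

For (b), let $\lambda=\lceil L\rceil+2$, and give $R_{ij}$ the \emph{label} $j-\lambda i\in\ZZ^d$. Only $O(r^{-d})$ labels occur. Let $m_\ell$ be the total $\gamma$-mass of the rectangles with label $\ell$. Since $\sum_\ell m_\ell=1$, H\"older's inequality gives
\begin{equation}\label{eq:labels}
\sum_\ell m_\ell^\alpha\lesssim r^{-d(1-\alpha)}.
\end{equation}

Fix a label $\ell$, and let $R_{i'j'}$ be a rectangle of largest mass with this label. Any rectangle $R_{ij}$ with label $\ell$ is determined by $D=i-i'$, because $j-j'=\lambda D$. We claim that
\begin{equation}\label{eq:decay}
\gamma(R_{ij})\lesssim e^{-\|D\|^2/2}\sum_{\ell':\,\|\ell'-\ell\|\le C(1+\|D\|)}m_{\ell'}.
\end{equation}
By \eqref{eq:taylor}, on $R_{ij}\times R_{i'j'}$ we have
\[
\Xi\ge r^2\big((\lambda-L)\|D\|^2-C(1+\|D\|)\big).
\]
This is at least $\eps\|D\|^2$ once $\|D\|$ exceeds a constant $D_0$. For $\|D\|\le D_0$, the claim is trivial. For $\|D\|>D_0$, integrating \eqref{eq:cyc} gives
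\[
\gamma(R_{ij})^2\le\gamma(R_{ij})\,\gamma(R_{i'j'})\le e^{-\|D\|^2}\gamma(Q_i\times B_{i'j'})\,\gamma(Q_{i'}\times B_{ij}).
\]
A point of $Q_i\times B_{i'j'}$ lies in some $R_{ij''}$ with $\|j''-j'\|\le L\|D\|+\sqrt d$. The label of that rectangle is $\ell+(j''-j')-\lambda D$, which is within $C(1+\|D\|)$ of $\ell$. The same argument applies to $Q_{i'}\times B_{ij}$. Both masses on the right are thus bounded by the sum in \eqref{eq:decay}, which proves the claim.

Raise \eqref{eq:decay} to the power $\alpha$, use subadditivity of $t\mapsto t^\alpha$, and sum over $\ell$ and $D$. This gives
\[
\sum_{R\in\cR}\gamma(R)^\alpha\lesssim\sum_{D\in\ZZ^d}e^{-\alpha\|D\|^2/2}(1+\|D\|)^d\sum_{\ell'}m_{\ell'}^\alpha.
\]
Now (b) follows from \eqref{eq:labels}.
\end{proof}

We combine these two ingredients to bound the bias caused by sampling one marginal.

\begin{lemma}[One-sample bias]\label{lem:bias}
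For every $(\mu,\nu)$,
\[
0\le\EE\,\OT^\eps_c(\hmu,\nu)-\OT^\eps_c(\mu,\nu)\lesssim\Dest,\qquad0\le\EE\,\OT^\eps_c(\mu,\hnu)-\OT^\eps_c(\mu,\nu)\lesssim\Dest.
\]
\end{lemma}

\begin{proof}
Nonnegativity follows from \eqref{eq:subgrad}. The conclusions of Lemmas~\ref{lem:entropy} and~\ref{lem:rect} are symmetric in the two spaces, so it suffices to prove the first upper bound.

\medskip\noindent\underline{Step 1: an identity for the bias.}
Let $(\varphi,\psi)$ and $(\hat\varphi,\hat\psi)$ be potentials for $(\mu,\nu)$ and $(\hmu,\nu)$, normalized so that $\psi,\hat\psi\in\cV$. Put $u=\hat\varphi-\varphi$ and $v=\hat\psi-\psi$. With the population density $p$, define the probability measures
\[
\gamma=p\,(\mu\otimes\nu),\qquad\tilde\gamma=p\,(\hmu\otimes\nu).
\]
The bias is the expectation of
\[
\mathcal E\coloneqq\OT^\eps_c(\hmu,\nu)-\hmu\varphi-\nu\psi=\hmu u+\nu v.
\]
By \eqref{eq:schr}, the first marginal of $\tilde\gamma$ is $\hmu$, and $\int e^{(u\oplus v)/\eps}d\tilde\gamma=1$. Therefore
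\begin{equation}\label{eq:identity}
\mathcal E=(\gamma-\tilde\gamma)v-\eps\int\Phi\Big(\frac{u\oplus v}{\eps}\Big)d\tilde\gamma.
\end{equation}

\medskip\noindent\underline{Step 2: chaining above scale $r^2$.}
Fix $r\in[\sqrt\eps,1]$ and let $\delta=2C_0r^2$. By Lemma~\ref{lem:entropy}, the class $\cV-\psi$ contains a deterministic finite $\delta$-net $\cN$ with $\log|\cN|\lesssim r^{-d}$. Its elements are bounded by $2\Lambda$, and $\log N(t,\cN)\lesssim(t\vee r^2)^{-d/2}$ for all $t>0$.

Let $H$ be a deterministic map from bounded measurable functions on $\cY$ to bounded measurable functions on $\cX\times\cY$. Suppose that $H$ is $1$-Lipschitz for the sup-norm and that $H0=0$. For bounded $F$,
\[
(\gamma-\tilde\gamma)F=(\mu-\hmu)\Big(\int F(\cdot,y)\,p(\cdot,y)\,d\nu(y)\Big),
\]
and the inner integral is a sup-norm contraction of $F$. Proposition~\ref{prop:dudley}, with the integral started at zero, gives
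\begin{equation}\label{eq:chain}
\EE\max_{h\in\cN}|(\gamma-\tilde\gamma)(Hh)|\lesssim n^{-1/2}\int_0^{2\Lambda}\big(1+(t\vee r^2)^{-d/4}\big)dt\lesssim\omega(r^2)\,n^{-1/2}.
\end{equation}
Note also that, in every dimension,
\begin{equation}\label{eq:omega}
r^2(nr^d)^{-1/2}\le\omega(r^2)\,n^{-1/2}.
\end{equation}

If $n\eps^{d/2}<1$, take $r=n^{-1/d}$ and $Hh(x,y)=h(y)$. Dropping the last term of \eqref{eq:identity} gives $\mathcal E\le2\delta+\max_{h\in\cN}(\gamma-\tilde\gamma)h$. Since $nr^d=1$ and $\tau\le2r^2$, the lemma follows from \eqref{eq:chain} and \eqref{eq:omega}. From now on, assume that $n\eps^{d/2}\ge1$.

\medskip\noindent\underline{Step 3: fluctuations within a rectangle.}
Take the partition of Lemma~\ref{lem:rect}, and put $\kappa=e^{C_1r^2/\eps}$. Write $w_R=\gamma(R)$ and $\tilde w_R=\tilde\gamma(R)$. If $w_R=0$, then $\tilde w_R=0$ almost surely, so we omit such rectangles from all sums. For $R=A\times B$ with $w_R>0$, define
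\[
g_R(x)=\mathbf 1_A(x)\int_Bp(x,y')\,d\nu(y'),\qquad
K_R(x,y)=\frac{\mathbf 1_A(x)\,w_R\,p(x,y)}{\int_Ap(x',y)\,d\mu(x')}\quad(y\in B).
\]
Let $\nu_R$ be the second marginal of $\gamma(\cdot\mid R)$. Then $0\le g_R\le1$, $\mu g_R=w_R$ and $\hmu g_R=\tilde w_R$. Moreover,
\[
\mathbf 1_R(x,y)\,p(x,y)\,d\nu(y)=K_R(x,y)\,d\nu_R(y).
\]
Integrating \eqref{eq:cyc} over $(x',y')\in R$ against $\mu\otimes\nu$, and using Lemma~\ref{lem:rect}(a), gives
\begin{equation}\label{eq:rankone}
\kappa^{-1}g_R(x)\le K_R(x,y)\le\kappa\,g_R(x),\qquad y\in B.
\end{equation}
Let $\zeta_R(y)=(\mu-\hmu)K_R(\cdot,y)$. Since $\mu(g_R^2)\le w_R$, we obtain
\begin{equation}\label{eq:moments}
\EE(w_R-\tilde w_R)^2\le\frac{w_R}{n},\qquad\EE\,\zeta_R(y)^2\le\frac{\kappa^2w_R}{n}.
\end{equation}

\medskip\noindent\underline{Step 4: curvature within a rectangle.}
For a bounded function $h$ on $\cY$, set $h_R=\eps\log\nu_R(e^{h/\eps})$. The map $h\mapsto h_R$ is $1$-Lipschitz for the sup-norm. Differentiation shows that the convex function $t\mapsto\int\Phi((t+v)/\eps)\,d\nu_R$ is minimized at $t=-v_R$.

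Let $s_R(y)=1\wedge(|v(y)-v_R|/\delta)$. By \eqref{eq:rankone}, \eqref{eq:Phi} and $\delta\ge\eps$,
\begin{equation}\label{eq:penalty}
\begin{aligned}
\eps\int_R\Phi\Big(\frac{u\oplus v}{\eps}\Big)d\tilde\gamma
&\ge\frac{\eps\tilde w_R}{\kappa}\int\Phi\Big(\frac{v-v_R}{\eps}\Big)d\nu_R
\ge\frac{\delta\tilde w_R}{3\kappa}\int s_R^2\,d\nu_R\\
&\ge\frac{\delta w_R}{3\kappa}\int s_R^2\,d\nu_R-\delta|w_R-\tilde w_R|.
\end{aligned}
\end{equation}

\medskip\noindent\underline{Step 5: decomposition of $v$.}
For $(x,y)\in R$, define
\[
Hh(x,y)=\operatorname{median}\{h(y)-3\delta,\ h_R,\ h(y)+3\delta\},
\]
and put $Hh=0$ on the omitted rectangles. This map satisfies the conditions of Step 2.

Choose $h\in\cN$ with $\|v-h\|_\infty\le\delta$, so that $|v_R-h_R|\le\delta$. On $R$, write
\[
v=Hh+(v_R-h_R)+e_R,
\]
where $e_R$ depends only on $y$. We claim that $|e_R|\le5\delta s_R$. If $|v(y)-v_R|\le\delta$, then $|h(y)-h_R|\le3\delta$. In that case $Hh=h_R$ and $e_R(y)=v(y)-v_R$, so the claim holds. Otherwise $s_R(y)=1$, and
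\[
|e_R|\le|v-h|+|h-Hh|+|v_R-h_R|\le5\delta.
\]

Now $\int_Re_R\,d(\gamma-\tilde\gamma)=\int e_R\zeta_R\,d\nu_R$. Substituting the decomposition and \eqref{eq:penalty} into \eqref{eq:identity} gives
\[
\mathcal E\le\max_{h\in\cN}(\gamma-\tilde\gamma)(Hh)+2\delta\sum_R|w_R-\tilde w_R|+\delta\sum_R\int\Big(5s_R|\zeta_R|-\frac{w_R}{3\kappa}s_R^2\Big)d\nu_R.
\]
Since $0\le s_R\le1$, the last integrand is at most $\min\{5|\zeta_R|,\,19\kappa\zeta_R^2/w_R\}$. By \eqref{eq:moments}, this minimum has expectation at most
\[
\min\big\{5\kappa\sqrt{w_R/n},\ 19\kappa^3/n\big\}\le10\,\kappa^2w_R^{1/4}n^{-3/4},
\]
where we bounded the minimum by the geometric mean. Combining this with \eqref{eq:chain}, \eqref{eq:moments} and Lemma~\ref{lem:rect}(b) yields
\begin{equation}\label{eq:biasr}
\EE\,\mathcal E\lesssim\omega(r^2)\,n^{-1/2}+r^2(nr^d)^{-1/2}+\kappa^2r^2(nr^d)^{-3/4}.
\end{equation}

\medskip\noindent\underline{Step 6: choice of scale.}
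Take
\[
r^2=\min\Big\{1,\ \eps+\frac{\eps}{8C_1}\log(n\eps^{d/2})\Big\}.
\]
Then $r^2\ge\eps$ and $r^2\asymp\tau$. Also $\kappa^2\le e^{2C_1}(n\eps^{d/2})^{1/4}\le e^{2C_1}(nr^d)^{1/4}$. Hence the third term of \eqref{eq:biasr} is at most a constant times the second, and \eqref{eq:omega} gives $\EE\,\mathcal E\lesssim\omega(\tau)n^{-1/2}$.
\end{proof}

We now finish the proof of Lemma~\ref{lem:est}. Apply the second bound of Lemma~\ref{lem:bias} to $(\hmu,\nu)$, conditionally on $\hmu$, and the first bound to $(\mu,\nu)$. This gives
\[
0\le\EE\,\OT^\eps_c(\hmu,\hnu)-\OT^\eps_c(\mu,\nu)\lesssim\Dest.
\]
By \eqref{eq:subgrad}, changing one observation changes $\OT^\eps_c(\hmu,\hnu)$ by at most $2\Lambda/n$. The Efron--Stein inequality then bounds its variance by $4\Lambda^2/n$. Since $\Dest\ge n^{-1/2}$, the lemma follows.\qed

\subsection{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:EGWlower}}\label{sec:lower}

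Identify $\RR^d$ with $\RR^d\times\{0\}\subseteq\RR^{d_y}$. Let $\mathsf T$ denote either $\GW^\eps$ or $\OT^\eps_c$ with the quadratic cost. Constants in this subsection depend only on $d$.

\medskip\noindent\underline{The parametric bound.}
Let $\mu=\delta_0$ and $\nu=(1-q)\delta_0+\frac q2(\delta_{e_1}+\delta_{-e_1})$. The only coupling is the product, so $\OT^\eps_c(\mu,\nu)=q$ and $\GW^\eps(\mu,\nu)=2q+6q^2$. The sample laws for $q=\frac12+\frac1{4\sqrt n}$ and $q=\frac12$ have KL divergence at most $1/4$. By Le Cam's two-point method \cite[Chapter~2]{Tsybakov}, every estimator has worst-case risk $\gtrsim n^{-1/2}$.

This proves Theorem~\ref{thm:lower}(i), (ii) and Theorem~\ref{thm:EGWlower} when $d\le4$, and also when $\tau$ is bounded below by a positive constant. For these three statements we may therefore assume that $d\ge5$ and that $\tau$ is smaller than any prescribed constant.

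\medskip\noindent\underline{Measures on a grid.}
For an integer $m\ge1$, let $h=1/(2m)$ and
\[
G=\{(j+\tfrac12)h:\ j\in\ZZ,\ -2m\le j<2m\}^d.
\]
Then $|G|=(2/h)^d$. Let $\mu$ be uniform on $G$. Partition $G$ into $n_G=|G|/4$ groups of the form $\{\pm z_j,\pm(z_j+he_1)\}$. For $\theta\in[-1,1]^{n_G}$, let $\nu_\theta$ give mass $(1+\theta_j)/|G|$ to each of $\pm z_j$, and mass $(1-\theta_j)/|G|$ to each of $\pm(z_j+he_1)$. These measures are centered, and
\[
\TV(\mu,\nu_\theta)=\frac1{2n_G}\sum_j|\theta_j|.
\]
The following lemma is proved in Appendix~\ref{app:grid}.

\begin{lemma}[Reduction to total variation]\label{lem:grid}
Suppose that $h^2\ge8\eps$. For $\nu=\nu_\theta$,
\[
\tfrac18h^2\,\TV(\mu,\nu)-4d\eps e^{-h^2/(8\eps)}\le\mathsf T(\mu,\nu)-\eps\log|G|\le Ch^2\,\TV(\mu,\nu).
\]
When $\mathsf T=\OT^\eps_c$, the lower bound holds for every $\nu\in\cP(G)$.
\end{lemma}

Given $K\ge16$ with $K\tau\le1/4$, choose $m$ so that $K\tau\le h^2\le4K\tau$. Set
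\[
t=h^2/\eps,\qquad\sigma=h^2(nh^d)^{-1/2}=\eps t^{1-d/4}(n\eps^{d/2})^{-1/2}.
\]
Then $\sigma\asymp K^{1-d/4}\Dest$. By \eqref{eq:tau},
\begin{equation}\label{eq:gridsize}
t\ge K\log2\ge8,\qquad|G|\le(4/K)^{d/2}\tau^{-d/2}\le(4/K)^{d/2}n.
\end{equation}
Since $\tau<1$, we also have $t\ge16\log(1+n\eps^{d/2})$. Thus $e^{-t/16}\le(n\eps^{d/2})^{-1/2}$, and
\begin{equation}\label{eq:leak}
\eps e^{-t/8}\le t^{d/4-1}e^{-t/16}\,\sigma.
\end{equation}

\medskip\noindent\underline{Proof of Theorem~\ref{thm:lower}(ii).}
Take $\nu=\mu$. Each count $n\hnu(\{z\})$ is binomial, with variance $s^2\ge n/(2|G|)\ge1/2$ and fourth central moment at most $3s^4+s^2\le5s^4$. By H\"older's inequality, its mean absolute deviation is at least $s/\sqrt5$. Hence $\EE\,\TV(\mu,\hnu)\gtrsim\sqrt{|G|/n}$.

By \eqref{eq:subgrad}, $\EE\,\OT^\eps_c(\hmu,\hnu)\ge\EE\,\OT^\eps_c(\mu,\hnu)$. Lemma~\ref{lem:grid} and \eqref{eq:leak} now give, for a constant $c_d>0$,
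\[
\EE\,\OT^\eps_c(\hmu,\hnu)-\OT^\eps_c(\mu,\mu)\ge\big(c_d-4d\,t^{d/4-1}e^{-t/16}\big)\sigma.
\]
Taking $K$ to be a sufficiently large constant proves the claim.

\medskip\noindent\underline{Proof of Theorem~\ref{thm:lower}(i) and Theorem~\ref{thm:EGWlower}.}
Let $K_0\ge16$ be a constant to be chosen, and set
\[
\ell=\log(e/\tau),\qquad K=K_0\ell^{2/d},\qquad J=\lceil d\ell\rceil,\qquad M=\sqrt{\frac{Jn_G}{4en}}.
\]
For small $\tau$ we have $K\tau\le1/4$. By \eqref{eq:gridsize}, $M\le1$ and $2^J\ge4n_G$. Also $h^2M/J\asymp\sigma/\sqrt\ell$, with constants independent of $K_0$.

\emph{Priors.} Fix a real even Schwartz function $\chi$ with $\int e^{isz}\chi(z)\,dz=1$ for $|s|\le1$. For $\eta\in(0,1)$, let
\[
\beta(z)=\tfrac12\chi(z+\eta)+\tfrac12\chi(z-\eta)-\chi(z).
\]
Then $\int\beta=0$, and $\int(1+|z|)|\beta(z)|\,dz\le C\eta^2$ by Taylor's formula. Define the probability measures
\[
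P_0=\frac{\delta_0+\beta_+(z)\,dz}{1+\int\beta_+},\qquad P_1=\frac{\frac12(\delta_\eta+\delta_{-\eta})+\beta_-(z)\,dz}{1+\int\beta_+}.
\]
Their characteristic functions agree on $[-1,1]$, because the Fourier transform of $\beta$ equals $\cos(\eta s)-1$ there.

Under prior $b\in\{0,1\}$, let $\theta_j=M\sin(Z_j/J)$ with independent $Z_j\sim P_b$. For $l\le J$, the function $\sin^l(z/J)$ is a linear combination of exponentials $e^{isz}$ with $|s|\le1$. Hence the first $J$ moments of $\theta_j$ agree under the two priors.

\emph{Indistinguishability.} The sample from $\mu$ carries no information about $\theta$. A draw from $\nu_\theta$ can be encoded by a uniform group index $j$, an independent uniform reflection, and a sign with conditional mean $\theta_j$. Condition on all group indices. The groups are then independent under either prior.

If group $j$ contains $q$ observations, its signs have density $\sum_{I\subseteq\{1,\dots,q\}}\EE[\theta_j^{|I|}]\prod_{i\in I}s_i$ relative to the uniform law on $\{\pm1\}^q$. By orthogonality, the total variation distance between the two laws of these signs is at most $\big(\sum_{l>J}\binom qlM^{2l}\big)^{1/2}$. Here $q$ is binomial with parameters $n$ and $1/n_G$, so
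\[
\EE\binom qlM^{2l}\le\frac{(nM^2/n_G)^l}{l!}\le4^{-l},\qquad l>J.
\]
Sum over the groups and apply Jensen's inequality. The two mixture laws of the data are then within total variation $n_G2^{-J}\le1/4$.

\emph{Separation.} Under prior $0$ we have $\EE|\theta_j|\le C\eta^2M/J$. By Markov's inequality, with probability at least $7/8$,
\[
\TV(\mu,\nu_\theta)\le4C\eta^2M/J.
\]
Under prior $1$, for small $\eta$, each $|Z_j|$ equals $\eta$ with probability at least $15/16$. By Markov's inequality, at least half of them do so with probability at least $7/8$. On that event,
\[
\TV(\mu,\nu_\theta)\ge\tfrac14M\sin(\eta/J)\ge\eta M/(8J).
\]
Finally, $\sqrt\ell\le t^{d/4}$, so \eqref{eq:leak} gives $\eps e^{-t/8}\lesssim t^{d/2-1}e^{-t/16}\,h^2M/J$.

Choose $\eta$ small and then $K_0$ large, both depending only on $d$. By Lemma~\ref{lem:grid}, the values of $\mathsf T(\mu,\nu_\theta)$ on the two events above lie in half-lines separated by $2\varrho\coloneqq\eta h^2M/(128J)$.

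Given an estimator, test between the priors by thresholding it at the midpoint of this gap. The two error probabilities sum to at least $3/4$. Removing the two exceptional events of probability at most $1/8$ shows that, under one of the priors, the estimator errs by at least $\varrho$ with probability at least $1/4$. Its worst-case risk is therefore at least
\[
\varrho/4\asymp\sigma/\sqrt\ell\asymp\ell^{2/d-1}\Dest\ge\Dest/\ell.
\]

\medskip\noindent\underline{Proof of Theorem~\ref{thm:lower}(iii).}
Here $d$ and $\tau$ are arbitrary. If $n<216k$, the parametric bound suffices. Otherwise, let $\nu=\delta_0$ and let $\mu$ be uniform on $\{je_1/(6k):1\le j\le6k\}$.

For $f\in\cF_{k,d}(a)$, put $g=f-\|\cdot\|^2-b$, with $b\in\RR$ chosen so that $\hmu(e^{g/\eps})=1$. Then
\[
\Gamma_{\hmu,\delta_0}(f)=\int\|x\|^2\,d\hmu-\eps\int\Phi(g/\eps)\,d\hmu.
\]
Divide the support of $\mu$ into $2k$ consecutive triples. The restriction of $f$ to the first axis has at most $k$ kinks, so it is affine on at least $k$ triples. On each such triple, the second difference of $g$ is $-2/(6k)^2$. Thus $|g|\ge1/(72k^2)$ at one of its points.

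These points have $\mu$-mass at least $1/6$. By \eqref{eq:Phi}, there is a universal $c_0>0$ such that, for every $f$,
\[
\eps\int\Phi(g/\eps)\,d\hmu\ge c_0\min\{k^{-2},\eps^{-1}k^{-4}\}\Big(\frac16-\TV(\mu,\hmu)\Big).
\]
Now $\EE\,\TV(\mu,\hmu)\le\frac12\sqrt{6k/n}\le1/12$, and $\EE\int\|x\|^2d\hmu=\OT^\eps_c(\mu,\delta_0)$. So the NE has a downward bias of at least $\frac{c_0}{12}\min\{k^{-2},\eps^{-1}k^{-4}\}$. Together with the parametric bound, this proves (iii).\qed

\subsection{Proof of Theorem~\ref{thm:EGW}}\label{sec:EGW}

The costs $c_\bA$, $\bA\in\cD$, admit a common bound $\Lambda$ depending only on $d$ and $d_y$. Constants in this subsection depend on these two dimensions. We use the following stability estimate, proved in Appendix~\ref{app:stab}.

\begin{lemma}[Dependence of potentials on the cost]\label{lem:stab}
Let $(\varphi,\psi)$ and $(\varphi',\psi')$ be potentials for the same marginals and for costs $c,c'$ bounded by $\Lambda$. Then
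\[
\osc(\varphi-\varphi')\vee\osc(\psi-\psi')\le2e^{4\Lambda/\eps}\|c-c'\|_\infty.
\]
\end{lemma}

Let $\bA_\star$ attain the minimum in \eqref{eq:GWdual}, and put $D_n(\bA)=\OT^\eps_\bA(\mu,\nu)-\OT^\eps_\bA(\hmu,\hnu)$. Lemma~\ref{lem:app} holds uniformly in $\bA$, so
\begin{equation}\label{eq:GWsplit}
\big|\widehat\GW{}^\eps_{k,a}-\GW^\eps(\mu,\nu)\big|\le C\Dapp+|\mathsf C_{\hmu,\hnu}-\mathsf C_{\mu,\nu}|+|D_n(\bA_\star)|+\sup_{\bA\in\cD}\big(D_n(\bA)\big)_+.
\end{equation}
The second term has expectation $O(n^{-1/2})$, because $\mathsf C_{\mu,\nu}$ is a fixed polynomial in finitely many bounded moments. The third has expectation $O(\Dest)$ by Lemma~\ref{lem:est}.

For the last term, let $\psi_\bA$ be the second potential of $(\mu,\nu)$ for the cost $c_\bA$, and let $\varphi_\bA$ be the first potential of $(\mu,\hnu)$. Normalize both to vanish at the origin. Two applications of \eqref{eq:subgrad} give
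\[
D_n(\bA)\le(\nu-\hnu)\psi_\bA+(\mu-\hmu)\varphi_\bA.
\]
The family $\{\psi_\bA\}$ is deterministic, and $\{\varphi_\bA\}$ is independent of $\hmu$. Both are bounded by $2\Lambda$. If $\cH$ is either family, then
\[
\log N(t,\cH)\lesssim t^{-d/2}\quad\text{for }t\ge C\eps,\qquad\log N(t,\cH)\lesssim\eps^{-1}+\log(1+1/t)\quad\text{for }t>0.
\]
To see the first bound, note that changing the cost by at most $t$ in sup-norm changes each member of $\cU$ and $\cV$ by at most $t$. Cover $\cD$ at a scale proportional to $t$, and apply Lemma~\ref{lem:entropy} at each of the $(1+C/t)^{dd_y}$ centers. Normalizing at the origin at most doubles the radii. The second bound follows by covering $\cD$ at a scale proportional to $te^{-4\Lambda/\eps}$ and applying Lemma~\ref{lem:stab}.

We apply Proposition~\ref{prop:dudley} to each family, conditionally on $\hnu$ in the case of $\{\varphi_\bA\}$. If $\sqrt\eps\ge n^{-2/d}$, we start the entropy integral at zero. By the second bound, the part below $C\sqrt\eps$ is $O(1)$. By the first, the remaining part is $O(\omega(\sqrt\eps))$. If $\sqrt\eps<n^{-2/d}$, we start the integral at $(Cn^{-2/d})\wedge2\Lambda$ and use only the first bound. In both cases,
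\[
\EE\sup_{\bA\in\cD}\big(D_n(\bA)\big)_+\lesssim\omega\big(\sqrt\eps\vee n^{-2/d}\big)\,n^{-1/2}\lesssim\omega(\bar\tau)\,n^{-1/2}.
\]
Since $\Dest\le\omega(\bar\tau)n^{-1/2}$, the theorem follows from \eqref{eq:GWsplit}.\qed

\section{Concluding Remarks and Outlook}

For smooth costs, the worst-case statistical error of EOT is governed by the single length scale $\sqrt\tau$. This scale is of order $n^{-1/d}$ when the regularization is negligible, and of order $1\wedge\sqrt{\eps\log(1+n\eps^{d/2})}$ otherwise. The neural estimator inherits this error with no penalty for the size of the network. For fixed $\eps$, it reaches the parametric rate with order $n^{1/8}$ neurons.

Several questions remain open. For $d\ge4$, a logarithmic factor separates our EOT upper bound from the minimax lower bound, as it does for unregularized OT. For $d=4$, the exact plug-in rate is also undetermined. We do not know the optimal joint dependence of the approximation error on $k$ and $\eps$, or whether $\bar\tau$ can be replaced by $\tau$ in Theorem~\ref{thm:EGW}. Finally, our results concern costs only. Sharp rates for the neural plans of \cite{WG} would require further arguments.

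\begin{thebibliography}{99}

\bibitem{Cuturi} M. Cuturi. Sinkhorn distances: Lightspeed computation of optimal transport. \emph{NeurIPS}, 2013.

\bibitem{WG} T. Wang and Z. Goldfeld. Neural entropic optimal transport and Gromov--Wasserstein alignment. arXiv:2312.07397.

\bibitem{Genevay} A. Genevay, L. Chizat, F. Bach, M. Cuturi and G. Peyr\'e. Sample complexity of Sinkhorn divergences. \emph{AISTATS}, 2019.

\bibitem{Mena} G. Mena and J. Niles-Weed. Statistical bounds for entropic optimal transport: sample complexity and the central limit theorem. \emph{NeurIPS}, 2019.

\bibitem{Chizat} L. Chizat, P. Roussillon, F. L\'eger, F.-X. Vialard and G. Peyr\'e. Faster Wasserstein distance estimation with the Sinkhorn divergence. \emph{NeurIPS}, 2020.

\bibitem{GH} M. Groppe and S. Hundrieser. Lower complexity adaptation for empirical entropic optimal transport. \emph{J. Mach. Learn. Res.} 25(344), 2024.

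\bibitem{Stromme} A. J. Stromme. Minimum intrinsic dimension scaling for entropic optimal transport. arXiv:2306.03398.

\bibitem{GNS} A. Gonz\'alez-Sanz, M. Nutz and A. J. Stromme. Finite-sample bounds for regularized optimal transport. arXiv:2606.25947.

\bibitem{RS} P. Rigollet and A. J. Stromme. On the sample complexity of entropic optimal transport. arXiv:2206.13472.

\bibitem{NWR} J. Niles-Weed and P. Rigollet. Estimation of Wasserstein distances in the spiked transport model. \emph{Bernoulli} 28, 2022.

\bibitem{MNW} T. Manole and J. Niles-Weed. Sharp convergence rates for empirical optimal transport with smooth costs. \emph{Ann. Appl. Probab.} 34, 2024.

\bibitem{KW} K. Kato and B. Wang. Minimax rates for estimating optimal transport distances with vanishing separation. arXiv:2611.37713.

\bibitem{ZGMS} Z. Zhang, Z. Goldfeld, Y. Mroueh and B. K. Sriperumbudur. Gromov--Wasserstein distances: Entropic regularization, duality and sample complexity. \emph{Ann. Statist.} 52, 2024.

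\bibitem{LC} P. Li and X. Chen. Quantitative stability and sample complexity for regularized Gromov--Wasserstein distance. arXiv:2610.14562.

\bibitem{Mokrov} P. Mokrov, A. Korotin, A. Kolesov, N. Gushchin and E. Burnaev. Energy-guided entropic neural optimal transport. arXiv:2304.06094.

\bibitem{Dyachenko} R. Dyachenko, N. Gushchin, K. Sokolov, P. Mokrov, E. Burnaev and A. Korotin. Variational entropic optimal transport. arXiv:2602.02241.

\bibitem{dBL} E. del Barrio and J.-M. Loubes. Central limit theorems for empirical transportation cost in general dimension. \emph{Ann. Probab.} 47, 2019.

\bibitem{BGN} E. Bernton, P. Ghosal and M. Nutz. Entropic optimal transport: Geometry and large deviations. \emph{Duke Math. J.} 171, 2022.

\bibitem{Minty} G. J. Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.} 29, 1962.

\bibitem{MPW} R. J. McCann, B. Pass and M. Warren. Rectifiability of optimal transportation plans. \emph{Canad. J. Math.} 64, 2012.

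\bibitem{CPT} G. Carlier, P. Pegon and L. Tamanini. Convergence rate of general entropic optimal transport costs. arXiv:2206.03347.

\bibitem{Barron} A. R. Barron. Universal approximation bounds for superpositions of a sigmoidal function. \emph{IEEE Trans. Inform. Theory} 39, 1993.

\bibitem{SX} J. W. Siegel and J. Xu. High-order approximation rates for shallow neural networks with cosine and ReLU$^k$ activation functions. arXiv:2012.07205.

\bibitem{Yarotsky} D. Yarotsky. Error bounds for approximations with deep ReLU networks. arXiv:1610.01145.

\bibitem{LNS} O. Lepski, A. Nemirovski and V. Spokoiny. On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113, 1999.

\bibitem{JHW} J. Jiao, Y. Han and T. Weissman. Minimax estimation of the $L_1$ distance. \emph{IEEE Trans. Inform. Theory} 64, 2018.

\bibitem{Nutz} M. Nutz. \emph{Introduction to Entropic Optimal Transport}. Lecture notes, Columbia University, 2021.

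\bibitem{Bronshtein} E. M. Bronshtein. $\varepsilon$-entropy of convex sets and functions. \emph{Siberian Math. J.} 17, 1976.

\bibitem{Wainwright} M. J. Wainwright. \emph{High-Dimensional Statistics: A Non-Asymptotic Viewpoint}. Cambridge University Press, 2019.

\bibitem{Tsybakov} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{FL} J. Franklin and J. Lorenz. On the scaling of multidimensional matrices. \emph{Linear Algebra Appl.} 114/115, 1989.

\end{thebibliography}

\appendix

\section{Proofs of Technical Lemmas}

\subsection{Proof of Lemma~\ref{lem:ridge}}\label{app:ridge}

The formula $\varphi(x)=-\eps\log\int e^{-c(x,y)/\eps}d\rho(y)$ defines $\varphi$ on $\Omega=[-2,2]^d$. For each $x$, let $Y$ have the law proportional to $e^{-c(x,y)/\eps}d\rho(y)$. Differentiating the logarithm of the integral gives
\begin{equation}\label{eq:cumulant}
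\partial_{i_1}\cdots\partial_{i_m}\varphi(x)=\sum_\pi(-\eps)^{1-|\pi|}\operatorname{cum}\big(\partial_Bc(x,Y):B\in\pi\big).
\end{equation}
The sum is over partitions $\pi$ of $\{1,\dots,m\}$. Here $\partial_B=\prod_{l\in B}\partial_{i_l}$ acts on $x$, and $\operatorname{cum}$ is the joint cumulant. In particular, $\varphi$ and $\nabla\varphi$ are $O(1)$.

Let $S(x)=\operatorname{tr}\operatorname{Cov}(\nabla_xc(x,Y))$, so that $0\le S\lesssim1$. By \eqref{eq:cumulant},
\[
\operatorname{div}\nabla\varphi(x)=\EE\operatorname{tr}\nabla_x^2c(x,Y)-S(x)/\eps.
\]
The divergence theorem gives $\int_\Omega S\lesssim\eps$, and hence $\int_\Omega S^2\lesssim\eps$.

Now let $2\le m\le3d+2$. The terms of \eqref{eq:cumulant} with $|\pi|<m$ are $O(\eps^{2-m})$. The remaining cumulant is a polynomial, without constant term, in central moments of $\nabla_xc(x,Y)$ of orders $2$ to $m$. Each of these moments is $O(S(x))$, because $\nabla_xc$ is bounded. So every derivative of order $m$ is $O(\eps^{2-m}+\eps^{1-m}S)$, and
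\[
\|\varphi\|_{H^m(\Omega)}^2\lesssim\eps^{3-2m}.
\]

Multiply $\varphi$ by a fixed smooth cutoff that equals one on $\cX$ and is supported in the interior of $\Omega$. Expand the product in a Fourier series on $\Omega$, with coefficients $\hat\varphi_\xi$. Taking real parts shows that, on $\cX$,
\[
\varphi(x)=\hat\varphi_0+\sum_{\xi\in\ZZ^d\setminus\{0\}}G_\xi(w_\xi\cdot x),\qquad w_\xi=\frac{\xi}{\|\xi\|_1},\quad G_\xi(t)=|\hat\varphi_\xi|\cos\big(\tfrac\pi2\|\xi\|_1t+\arg\hat\varphi_\xi\big).
\]
We may take $v_\xi=(\frac\pi2\|\xi\|_1)^2|\hat\varphi_\xi|$. Parseval's identity with $m=2$ and $m=3d+2$ gives
\[
\sum_\xi v_\xi^2\,(1+\eps\|\xi\|)^{6d}\lesssim\eps^{-1}.
\]
For fixed $q>d$ we have $\sum_\xi(1+\eps\|\xi\|)^{-q}\lesssim\eps^{-d}$. The Cauchy--Schwarz inequality with $q=6d$ gives $V\lesssim\eps^{-1/2}\eps^{-d/2}$. H\"older's inequality with exponents $6$ and $6/5$, and $q=6d/5$, gives $W\lesssim\eps^{-1/6}\eps^{-5d/6}$.\qed

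\subsection{Proof of Lemma~\ref{lem:entropy}}\label{app:entropy}

For $\varphi\in\cU$, the function
\[
\tfrac L2\|x\|^2-\varphi(x)=\eps\log\int e^{(L\|x\|^2/2-c(x,y))/\eps}\,d\rho(y)
\]
is convex, because each exponent is convex in $x$. It is also uniformly bounded and Lipschitz. Proposition~\ref{prop:bron} gives the bound for $\cU$, as in \cite{GH}.

For $\cV$, we show that each member is determined, up to $O(\eps)$, by a convex function of $d$ variables. For $z\in\cX$, put
\[
c_z(x,y)=c(z,y)+\nabla_xc(z,y)\cdot(x-z)+L\|x-z\|^2.
\]
By Taylor's formula, $\frac L2\|x-z\|^2\le c_z(x,y)-c(x,y)\le\frac{3L}2\|x-z\|^2$. Every $x\in\cX$ is a vertex of a cube of side $\sqrt\eps$ contained in $\cX$. Consequently, uniformly on $\cX\times\cY$,
\begin{equation}\label{eq:laplace}
\eps^{-d/2}\int_\cX e^{-c_z(x,y)/\eps}\,dz\asymp e^{-c(x,y)/\eps}.
\end{equation}

Write $c_z(x,y)=b(z,y)-q(z,y)\cdot x+L\|x\|^2$, where $q(z,y)=2Lz-\nabla_xc(z,y)$. The vector $q(z,y)$ ranges in a fixed cube $Q\subset\RR^d$. For $\rho\in\cP(\cX)$, the function
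\[
F_\rho(q)=\eps\log\int e^{(q\cdot x-L\|x\|^2)/\eps}\,d\rho(x)
\]
is convex on $Q$, and it is bounded and Lipschitz uniformly in $\rho$ and $\eps$. Integrating \eqref{eq:laplace} against $\rho$ and taking logarithms gives
\[
-\eps\log\int e^{-c(x,y)/\eps}d\rho(x)=-\eps\log\Big(\eps^{-d/2}\int_\cX e^{(F_\rho(q(z,y))-b(z,y))/\eps}\,dz\Big)+O(\eps).
\]
The first term on the right is a $1$-Lipschitz function of $F_\rho$ for the sup-norm. Hence
\[
N(t+C\eps,\cV)\le N\big(t,\{F_\rho:\rho\in\cP(\cX)\}\big),
\]
and Proposition~\ref{prop:bron} completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:grid}}\label{app:grid}

Let $(X,Y)$ and $(X',Y')$ be independent draws from $\pi\in\Pi(\mu,\nu)$. With $\mathsf H$ denoting Shannon entropy,
\[
\KL(\pi\|\mu\otimes\nu)=\log|G|-\mathsf H(X\mid Y).
\]
Write $\mathcal L(\pi)$ for the unregularized part of the objective defining $\mathsf T$.

For the upper bound, move mass only within the pairs $\{z_j,z_j+he_1\}$ and their reflections. This gives a coupling under which $\|X-Y\|=h$ with probability $\TV(\mu,\nu_\theta)$, and $X=Y$ otherwise. We also have
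\[
\big|\|X-X'\|^2-\|Y-Y'\|^2\big|\lesssim\|X-Y\|+\|X'-Y'\|.
\]
Thus $\mathcal L(\pi)\lesssim h^2\TV(\mu,\nu_\theta)$ in both problems, and the KL term is at most $\log|G|$.

For the lower bound, let $\pi$ be arbitrary. We first find a map $T:G\to G$ such that
\begin{equation}\label{eq:map}
\mathcal L(\pi)\ge\tfrac14\EE\|X-T(Y)\|^2.
\end{equation}
For EOT, take the identity. For EGW, we use a variant of the comparison between GW and Wasserstein distances in \cite{ZGMS}. Write
\[
\|X-X'\|^2-\|Y-Y'\|^2=(\|X\|^2-\|Y\|^2)+(\|X'\|^2-\|Y'\|^2)-2U,\qquad U=X\cdot X'-Y\cdot Y'.
\]
The marginals are centered, so $U$ has conditional mean zero given either pair. It is therefore orthogonal to the first two terms, and $\mathcal L(\pi)\ge4\EE U^2$.

The covariance of $\mu$ is $s^2I$, with $s^2=(4-h^2)/12\ge1/4$. Let $\mathbf B=s^{-2}\EE[XY^\intercal]$. Bessel's inequality for the orthonormal coordinates of $X'/s$ gives
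\[
\EE[U^2\mid X,Y]\ge s^{-2}\big\|\EE[UX'\mid X,Y]\big\|^2=s^2\|X-\mathbf BY\|^2.
\]
Let $T(y)$ be a point of $G$ nearest to $\mathbf By$. Since $X\in G$, we have $\|X-T(Y)\|\le2\|X-\mathbf BY\|$. This proves \eqref{eq:map}.

Now let $Z=(X-T(Y))/h\in\ZZ^d$ and $\lambda=h^2/(8\eps)\ge1$. Gibbs' inequality gives
\[
\mathsf H(X\mid Y)\le\mathsf H(Z)\le\lambda\,\EE\|Z\|^2+\log\sum_{z\in\ZZ^d}e^{-\lambda\|z\|^2}\le\lambda\,\EE\|Z\|^2+4de^{-\lambda}.
\]
Together with \eqref{eq:map}, this yields
\[
\mathcal L(\pi)+\eps\KL(\pi\|\mu\otimes\nu)\ge\eps\log|G|+\tfrac18h^2\,\EE\|Z\|^2-4d\eps e^{-\lambda}.
\]
Finally, since $\mu$ is uniform,
\[
\mathbb P(Z=0)=\sum_{y\in G}\pi\big(\{(T(y),y)\}\big)\le\sum_{y\in G}\min\{|G|^{-1},\nu(\{y\})\}=1-\TV(\mu,\nu).
\]
Hence $\EE\|Z\|^2\ge\TV(\mu,\nu)$, and the lower bound follows.\qed

\subsection{Proof of Lemma~\ref{lem:stab}}\label{app:stab}

This is the classical contraction argument for matrix scaling; compare \cite{FL}. Let
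\[
Sf(y)=-\eps\log\int e^{(f(x)-c(x,y))/\eps}\,d\mu(x).
\]
Then $\psi=S\varphi$ and $\|\psi'-S\varphi'\|_\infty\le\|c-c'\|_\infty$. Differentiating along $f_t=t\varphi+(1-t)\varphi'$ gives
\[
S\varphi(y)-S\varphi'(y)=-\int_0^1\!\!\int(\varphi-\varphi')\,d\pi_{t,y}\,dt,
\]
where $\pi_{t,y}$ is the probability measure proportional to $e^{(f_t-c(\cdot,y))/\eps}\mu$. The exponent has oscillation at most $4\Lambda/\eps$, so $\pi_{t,y}\ge e^{-4\Lambda/\eps}\mu$. This common part does not depend on $y$ and so does not contribute to the oscillation. Therefore
\[
\osc(\psi-\psi')\le\big(1-e^{-4\Lambda/\eps}\big)\osc(\varphi-\varphi')+2\|c-c'\|_\infty.
\]
The same inequality holds with the two potentials interchanged. Applying it to the larger of the two oscillations proves the lemma.\qed

\end{document}
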